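\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{teo}{Theorem}
\newtheorem{ex}{Example}
\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}

\def\d{\partial}
\def\f{\frac}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pf{\noindent{\bf Proof.} }
\def\bx{\begin{flushright}$\Box$\end{flushright}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Flat bidifferential ideals\\ and weakly nonlocal Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the semihamiltonian systems defined by a flat bidifferential ideal, for a torsionless tensor with distinct and functionally independent eigenvalues. We determine all the systems, and all their metrics, that give a Hamiltonian operator with a finite nonlocal tail. The $n$ functional parameters of the class must be constants. For $n\ge3$ they must be all non-negative integers, or all negative integers, or all equal to the same half-odd number. In the first two cases every metric has a finite tail. In the third case the metrics with a finite tail are parametrized by one rational function. We also estimate the length of the tail and apply the results to the genus 1 Whitham equations for KdV.
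\end{abstract}

\section{Introduction}

Flat bidifferential ideals are a rich source of integrable quasilinear PDEs \cite{LM,L,LP}. The resulting class contains polytropic gas dynamics, the equations of chromatography and the dispersionless coupled KdV equations. Its symmetries and conservation laws are well understood. Much less is known about its Hamiltonian structures, which are the subject of this paper.

Consider a system with pairwise distinct characteristic velocities
\begin{equation}\label{hts}
u^i_t=v^i(u)u^i_x,\qquad i=1,\dots,n,
\end{equation}
and set $\Gamma^i_{ij}=\d_jv^i/(v^j-v^i)$ for $i\ne j$. The system is semihamiltonian \cite{Ts} if $\d_k\Gamma^i_{ij}=\d_j\Gamma^i_{ik}$ for distinct $i,j,k$. Its \emph{symmetries} $w^i$ and its \emph{metrics} $g_{ii}$ (diagonal, nondegenerate, of any signature) are the solutions of
\begin{equation}\label{sym}
\d_jw^i=\Gamma^i_{ij}(w^j-w^i),\qquad \d_j\ln\sqrt{|g_{ii}|}=\Gamma^i_{ij},\qquad i\ne j.
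\end{equation}
Both depend on $n$ functions of one variable.

\begin{de}
A metric of (\ref{hts}) has a tail of length $N<\infty$ if there are symmetries $w_1,\dots,w_N$ and signs $\epsilon_\alpha=\pm1$ such that its curvature satisfies
\begin{equation}\label{exp}
R^{ij}_{ij}=\sum_{\alpha=1}^N\epsilon_\alpha w^i_\alpha w^j_\alpha,\qquad i\ne j.
\end{equation}
\end{de}

By a theorem of Ferapontov \cite{F1}, these are the conditions under which
\begin{equation}\label{PB}
P^{ij}=g^{ii}\delta^{ij}\d_x-g^{ii}\Gamma^j_{ik}u^k_x+\sum_{\alpha=1}^N\epsilon_\alpha w^i_\alpha u^i_x\,\d_x^{-1}w^j_\alpha u^j_x
\end{equation}
is a Hamiltonian operator for (\ref{hts}). Such operators are called weakly nonlocal \cite{MN}, and $N=0$ gives the local operators of Dubrovin and Novikov \cite{DN}. Ferapontov conjectured that every semihamiltonian system is Hamiltonian, provided infinite tails are allowed. A formal construction is given in \cite{BF}.

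The systems introduced by Lorenzoni in \cite{L} are
\begin{equation}\label{class}
u^i_t=-\f{\d_iK}{\d_iH}\,u^i_x,
\end{equation}
where $H$ and $K$ are two solutions of
\begin{equation}\label{E}
(u^i-u^j)\d_i\d_jK=p_i\,\d_jK-p_j\,\d_iK,\qquad i\ne j,
\end{equation}
and the $p_i=p_i(u^i)$ are arbitrary functions. For $\d_iH=p_i$ they are reductions of a hydrodynamic chain studied by Pavlov, who left the description of their local and nonlocal Hamiltonian structures as an open problem \cite[section 9]{Pv}.

The expansion (\ref{exp}) is known in some cases with $p_1=\dots=p_n=c$. For $c=-1$ \cite{F1} and for $c=1$ \cite{FP2} every metric has a finite tail. For $c=-1/2$ there are $n+1$ flat metrics \cite{FP1}, as well as nonlocal structures (see \cite{Pv}). For $n=2$ there are the three local structures of gas dynamics \cite{Nu}. In \cite{L} the case of equal constant $p_i$ and general $H$ is reduced to the case $\d_iH=c$, and the other values of $c$ are left open. To our knowledge the problem has remained open since. The generalised Hamiltonian structures of \cite{LW} exist for every system of conservation laws, but they are a different notion from (\ref{PB}).

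Our aim is to solve the problem for finite tails, with no assumption on the $p_i$ or on the metric. We work on a box $U=I_1\times\dots\times I_n$, where the $I_k$ are pairwise disjoint compact intervals of arbitrarily small positive length. All data are real and smooth, and $\d_iH\ne0$ on $U$.

\begin{teo}\label{main}
Let $n\ge2$. A metric $g^{ii}=G_i/(\d_iH)^2$ of the system (\ref{class}) has a finite tail if and only if one of the following holds.
\begin{itemize}
\item[(a)] Every $p_i$ is a constant in $\{0,1,2,\dots\}$.
\item[(b)] Every $p_i$ is a constant in $\{-1,-2,\dots\}$.
\item[(c)] $p_1=\dots=p_n=c$ is a constant in $\f12+\Z$, and there is a rational function $\varphi$, the same for all $i$, such that
$$G_i=\varphi(u^i)\prod_{l\ne i}(u^i-u^l)^{2c}.$$
\item[(d)] $n=2$, $p_1=p_2=c$ is a non-integer constant, and there is a rational function $\varphi$ such that
$$G_1=\varphi(u^1)|u^1-u^2|^{2c},\qquad G_2=-\varphi(u^2)|u^1-u^2|^{2c}.$$
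\end{itemize}
\end{teo}

In particular, for all other choices of the $p_i$ no metric has a finite tail, even locally.

The plan of the paper is the following. In section 2 we write (\ref{exp}) in terms of solutions of (\ref{E}). Sections 3 and 4 prove the necessity of the conditions for two components, by applying the recursion of the bidifferential ideal to singular solutions. Section 5 extends this to any $n$. In section 6 we construct the tails and estimate their length. Section 7 deals with the Whitham equations.

\section{Bidifferential ideals and the curvature}

Let $L=diag(f^1(u^1),\dots,f^n(u^n))$ be a torsionless tensor field with distinct eigenvalues, and let $d_L$ be its Fr\"olicher--Nijenhuis differential, so that $d_Lh=\sum f^i\d_ih\,du^i$. The form $dh$ generates a flat bidifferential ideal if
$$dd_Lh=dh\wedge da,\qquad dd_La=0.$$
We assume $df^i\ne0$ and take the eigenvalues as coordinates. The second equation then says that $\d_ia=p_i(u^i)$, and the first one becomes (\ref{E}).

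We need three facts from \cite{L,Pv}. First, the recursion
\begin{equation}\label{rec}
dK'=d_LK-K\,da
\end{equation}
maps solutions of (\ref{E}) to solutions. Second, for $\lambda$ outside the intervals $I_l$ the function
\begin{equation}\label{gen}
E(\lambda)=\exp\sum_l\int^{u^l}\f{p_l(s)\,ds}{s-\lambda}
\end{equation}
solves (\ref{E}). Third, for the system (\ref{class}) we have
\begin{equation}\label{gamma}
\Gamma^i_{ij}=\f{p_i}{u^i-u^j}\,\f{\d_jH}{\d_iH}.
\end{equation}

The next statement shows that $H$ plays no role in our problem. For equal constant $p_i$ this was observed in \cite{L}.

\begin{pro}
The metrics of (\ref{class}) are $g^{ii}=G_i/(\d_iH)^2$, where the $G_i$ are nowhere vanishing solutions of
\begin{equation}\label{G}
\d_jG_i=\f{2p_j}{u^j-u^i}\,G_i,\qquad j\ne i.
\end{equation}
Such a metric has a tail of length $N$ if and only if there are solutions $K_1,\dots,K_N$ of (\ref{E}) and signs $\epsilon_\alpha$ with
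\begin{equation}\label{tail}
S_{ij}+\sum_{\alpha=1}^N\epsilon_\alpha\,\d_iK_\alpha\,\d_jK_\alpha=0,\qquad i\ne j,
\end{equation}
where
\begin{align}
S_{ij}={}&p_j\left[\f{(1+p_i)G_i}{(u^j-u^i)^2}+\f{\d_iG_i}{2(u^j-u^i)}\right]
+p_i\left[\f{(1+p_j)G_j}{(u^i-u^j)^2}+\f{\d_jG_j}{2(u^i-u^j)}\right]\nonumber\\
&+\sum_{k\ne i,j}\f{p_ip_jG_k}{(u^k-u^i)(u^k-u^j)}.\label{S}
\end{align}
\end{pro}

\pf By (\ref{E}) and (\ref{gamma}), $\Gamma^i_{ij}=\d_j\ln|\d_iH|+p_j/(u^i-u^j)$, which gives (\ref{G}). In terms of $k_i=-w^i\d_iH$, the equations for the symmetries read
$$(u^i-u^j)\d_jk_i=p_ik_j-p_jk_i.$$
Hence $\d_jk_i=\d_ik_j$, and the symmetries correspond to the gradients of the solutions of (\ref{E}). The rotation coefficients are
$$\beta_{ij}=\f{\d_i\sqrt{g_{jj}}}{\sqrt{g_{ii}}}=\f{p_j}{u^j-u^i}\,\f{\sqrt{G_i}}{\sqrt{G_j}},$$
where the square roots may be imaginary. Substituting them in
$$R^{ij}_{ij}=-\f1{\sqrt{g_{ii}}\sqrt{g_{jj}}}\Big(\d_i\beta_{ij}+\d_j\beta_{ji}+\sum_{k\ne i,j}\beta_{ki}\beta_{kj}\Big)$$
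we find $R^{ij}_{ij}=-S_{ij}/(\d_iH\,\d_jH)$.
\bx

\section{Singular solutions of the cohomological equation}

In this section and in the next one, $n=2$ and we assume that (\ref{tail}) holds. The independent variables of (\ref{hts}) do not appear, and we write $x,y,p,q$ for $u^1,u^2,p_1,p_2$.

We shall turn (\ref{tail}) into a relation between operators in one variable that holds up to finite rank. This relation is analogous to the differential reduction in Zakharov's dressing method \cite{Z}. Our use of it is modelled on the classical fact that the L\"owner kernel $(\varphi(x)-\varphi(y))/(x-y)$ has finite rank only for rational $\varphi$ \cite{Lo}. Neither result is needed in the proofs.

The gradients $k=(k_1,k_2)$ of the solutions of (\ref{E}) satisfy
\begin{equation}\label{minus}
\d_yk_1=\d_xk_2=\f{pk_2-qk_1}{x-y}.
\end{equation}
The adjoint system is
\begin{equation}\label{plus}
\d_y\rho_1=q\,\f{\rho_1-\rho_2}{x-y},\qquad \d_x\rho_2=p\,\f{\rho_1-\rho_2}{x-y}.
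\end{equation}
For any pair of solutions the form $k_1\rho_1dx+k_2\rho_2dy$ is closed. Let $\Omega$ and $\Omega_\alpha$ be primitives of this form for $k=(p,q)$ and for $k=k^\alpha:=(\d_xK_\alpha,\d_yK_\alpha)$ respectively.

\begin{lem}\label{ops}
The maps
$$(\Lambda^+\rho)_i=u^i\rho_i+\Omega,\qquad (\Lambda^-k)_i=u^ik_i-p_iK\quad(dK=k_1dx+k_2dy)$$
preserve the solutions of (\ref{plus}) and (\ref{minus}) respectively. The map
\begin{align*}
(J\rho)_1&=G_1\d_x\rho_1+\tfrac12(\d_xG_1)\rho_1+\f{pG_2}{x-y}\rho_2+\sum_\alpha\epsilon_\alpha k_1^\alpha\Omega_\alpha,\\
(J\rho)_2&=G_2\d_y\rho_2+\tfrac12(\d_yG_2)\rho_2+\f{qG_1}{y-x}\rho_1+\sum_\alpha\epsilon_\alpha k_2^\alpha\Omega_\alpha
\end{align*}
sends solutions of (\ref{plus}) to solutions of (\ref{minus}).
\end{lem}

\pf The map $\Lambda^-$ is the recursion (\ref{rec}). For $\Lambda^+$ we have $\d_y(x\rho_1+\Omega)=q(x\rho_1-y\rho_2)/(x-y)$, as required. From (\ref{plus}),
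$$\d_x\d_y\rho_1=\f{q\,\d_x\rho_1}{x-y}-\f{q(1+p)(\rho_1-\rho_2)}{(x-y)^2}.$$
Using this and (\ref{G}), we obtain for $k=J\rho$
$$\d_yk_1-\f{pk_2-qk_1}{x-y}=\Big(S_{12}+\sum_\alpha\epsilon_\alpha k_1^\alpha k_2^\alpha\Big)\rho_2=0.$$
The remaining equations follow by exchanging the two variables.
\bx

Fix $(x_0,y_0)\in U$ and set $\xi=x-x_0$, $\eta=y-y_0$, $p_0=p(x_0)$, $q_0=q(y_0)$. We replace all functions by their Taylor series at this point. Let $\mathcal M$ be the space of finite sums
$$F\,\theta(\eta)+\sum_{j\ge0}F_j\,\delta^{(j)}(\eta),\qquad F\in\R[[\xi,\eta]],\quad F_j\in\R[[\xi]],$$
with the usual rules $\d_y\theta=\delta$, $\eta\delta=0$, $\eta\delta^{(j)}=-j\delta^{(j-1)}$. We call $F(\xi,0)$ the \emph{trace} of such a sum and denote it by $\tr$. The operator $\d_y$ is bijective on $\mathcal M$, so a closed 1-form with coefficients in $\mathcal M$ has a unique primitive. Lemma \ref{ops} uses only the Leibniz rule, and therefore holds in $\mathcal M$.

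Let $\mathcal D$ be the real span of the $\delta^{(j)}$, paired with $\R[[\eta]]$ by $\langle\delta^{(j)},F\rangle=(-1)^jF^{(j)}|_{\eta=0}$. For any $b\in\mathcal D\oplus\R[[\eta]]\theta$, each of the systems (\ref{plus}), (\ref{minus}) has a unique solution in $\mathcal M$ whose second component equals $b$ at $\xi=0$. Indeed, the equation containing $\d_y$ gives the first component in terms of the second by means of an integrating factor, without raising the order of the singularity. The other equation then determines the Taylor coefficients in $\xi$ recursively. We define
$$\tau^+b=\tr\rho_1,\qquad \tau^-b=\tr k_1 .$$
If $b\in\R[[\eta]]\theta$, the solution has no $\delta$-terms and its first component vanishes at $\eta=0$. Hence $\tau^\pm b=0$ for such $b$.

On $\R[[\xi]]$ let $\d^{-1}=\int_{x_0}^x$. On $\mathcal D$ let $\d^{-1}\delta^{(j)}=\delta^{(j-1)}$ and $\d^{-1}\delta=0$; that is, we discard the multiples of $\theta$. Define
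$$\Lambda_1^+=x+\d^{-1}p,\quad \Lambda_1^-=x-p\,\d^{-1}\quad\text{on }\R[[\xi]],$$
$$\Lambda_2^+=y+\d^{-1}q,\quad \Lambda_2^-=y-q\,\d^{-1}\quad\text{on }\mathcal D,$$
where products denote compositions of operators. Finally, set
$$\ell^+(b)=\langle b,q\rangle,\qquad \ell^-(b)=\langle b,1\rangle,\qquad e^+=1,\qquad e^-=-p.$$

\begin{lem}\label{inter}
For all $b\in\mathcal D$,
\begin{equation}\label{disp}
\tau^\pm\Lambda_2^\pm b=\Lambda_1^\pm\tau^\pm b+\ell^\pm(b)\,e^\pm .
\end{equation}
Moreover, there are operators $J_1$ on $\R[[\xi]]$ and $J_2$ on $\mathcal D$ of the form
\begin{equation}\label{Ji}
J_i=G_i\d+\tfrac12G_i'+\sum_{\text{finite}}F\,\d^{-1}\tilde F,
\end{equation}
with $G_1=G_1(x,y_0)$, $G_2=G_2(x_0,y)$ and power series $F,\tilde F$, such that
\begin{equation}\label{key}
\tau^-J_2b=J_1\tau^+b\qquad\text{whenever }\ \langle b,k_2^\alpha|_{\xi=0}\rangle=0,\ \ \alpha=1,\dots,N.
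\end{equation}
\end{lem}

\pf Let $\omega_1dx+\omega_2dy$ be a closed form in $\mathcal M$ with $\omega_2|_{\xi=0}=Fb$, $b\in\mathcal D$. The trace of its primitive is
\begin{equation}\label{prim}
\d^{-1}\tr\omega_1+\langle b,F\rangle .
\end{equation}
If a solution has datum $b$, its image under $\Lambda^\pm$ has datum $\Lambda_2^\pm b$ modulo $\R[[\eta]]\theta$. Taking the trace of the first component and using (\ref{prim}), we get (\ref{disp}).

Now let $\rho$ be the solution of (\ref{plus}) with datum $b$. The first equation in (\ref{plus}) shows that $\rho_1|_{\xi=0}$ has the form $F\d_y^{-1}(\tilde Fb)$. Hence $J\rho$ has datum $J_2b$ modulo $\R[[\eta]]\theta$, with $J_2$ as in (\ref{Ji}). The series $\tr\rho_2$ vanishes at $\xi=0$, so by the second equation in (\ref{plus}) it has the form $F\d^{-1}(\tilde F\tr\rho_1)$. Under the conditions in (\ref{key}), formula (\ref{prim}) gives $\tr\Omega_\alpha=\d^{-1}(k_1^\alpha\tr\rho_1)$. Therefore $\tr(J\rho)_1=J_1\tr\rho_1$, with $J_1$ as in (\ref{Ji}).
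\bx

The relation (\ref{disp}) determines $\tau^\pm$. Note first that
\begin{align}
(\Lambda_1^\pm-x_0)\,\xi^j&=\Big(1\pm\f{p_0}{j+1}\Big)\xi^{j+1}+\text{higher powers},\label{up}\\
(\Lambda_2^\pm-y_0)\,\delta^{(j)}&=(-j\pm q_0)\,\delta^{(j-1)}+\text{lower derivatives},\label{down}
\end{align}
and $(\Lambda_2^\pm-y_0)\delta=0$. Thus $\Lambda_1^\pm-y_0$ is invertible, and the sum
$$f_b^\pm(\lambda)=\ell^\pm\big((\lambda-\Lambda_2^\pm)^{-1}b\big)=\sum_{j\ge0}\f{\ell^\pm\big((\Lambda_2^\pm-y_0)^jb\big)}{(\lambda-y_0)^{j+1}}$$
is finite. Writing (\ref{disp}) as $\tau b=(\Lambda_1-y_0)^{-1}\big(\tau(\Lambda_2-y_0)b-\ell(b)e\big)$ and iterating, we obtain
\begin{equation}\label{cauchy}
\tau^\pm b=-f_b^\pm(\Lambda_1^\pm)\,e^\pm .
\end{equation}
We shall use the function
$$z(\lambda)=\f{\lambda-x_0}{\lambda-y_0}.$$

\begin{lem}\label{basis}
1) If $p$ is a constant in $\Z_{\ge0}$, or $q$ is a constant in $\Z_{<0}$, then $\tau^-$ has finite rank.

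2) For the upper sign assume $p_0\notin\Z_{<0}$ and $q_0\notin\Z_{\ge0}$. For the lower sign assume $p_0\notin\Z_{\ge0}$ and $q_0\notin\Z_{<0}$. Then the conditions $f^\pm_{b_m^\pm}=z^m/(\lambda-y_0)$, $m\ge0$, define a basis $b_m^\pm$ of $\mathcal D$. The distribution $b_m^\pm$ has order exactly $m$, and $h_m^\pm:=\tau^\pm b_m^\pm$ vanishes at $x_0$ to order exactly $m$. Furthermore,
\begin{equation}\label{three}
(\Lambda_1^\pm-y_0)h^\pm_{m+1}=(\Lambda_1^\pm-x_0)h^\pm_m,\qquad
(\Lambda_2^\pm-y_0)b^\pm_{m+1}=(\Lambda_2^\pm-x_0)b^\pm_m .
\end{equation}
\end{lem}

\pf 1) If $p\in\Z_{\ge0}$ is constant, the polynomials of degree less than $p$ form a $\Lambda_1^-$-invariant space containing $e^-$. If $q\in\Z_{<0}$ is constant, (\ref{down}) has no lower terms, and $f^-_b=0$ for $b=\delta^{(j)}$, $j\ge|q|$. In both cases the claim follows from (\ref{cauchy}).

2) We have $\ell^\pm(\delta)\ne0$, and the leading coefficients in (\ref{down}) do not vanish. So $b\mapsto f_b^\pm$ maps the distributions of order at most $m$ isomorphically onto the span of $(\lambda-y_0)^{-j-1}$, $0\le j\le m$. Likewise $e^\pm(x_0)\ne0$ and the leading coefficients in (\ref{up}) do not vanish. Hence (\ref{cauchy}) gives the order of $h_m^\pm$ and the first relation in (\ref{three}). The second relation follows from $f_{\Lambda_2b}=\lambda f_b-\ell(b)$ and $\ell(b_m)=1$.
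\bx

\section{Finite tails in two components}

We first describe the sequences of Lemma \ref{basis} for large $m$, assuming $p_0,q_0\notin\Z$. We identify $\mathcal D$ with $\R((\eta))/\R[[\eta]]$ by $\delta^{(j)}\mapsto(-1)^jj!\,\eta^{-j-1}$. This respects derivatives and multiplication by power series, and lets us treat the two variables together.

Let $(s,s_0,\kappa)$ stand for $(x,x_0,p)$ if $i=1$, and for $(y,y_0,q)$ if $i=2$. Put $z=z(s)$ and
$$\vartheta=\f z{z'}=\f{(s-x_0)(s-y_0)}{x_0-y_0}.$$
We write
$$h_m^\pm=z^m\,U^\pm_{1,m},\qquad b_m^\pm=z^{m+1}\,U^\pm_{2,m}.$$
For fixed $M$ and large $m$, the $U^\pm_{i,m}$ are well defined invertible elements of the finite-dimensional algebra $\mathcal A=\R[[s-s_0]]/(s-s_0)^M$. The symbol $O(\cdot)$ below refers to elements of $\mathcal A$, or to linear operators on $\mathcal A$ preserving the ideal $(s-s_0)$. The element $m^{\pm\kappa}$ equals $m^{\pm\kappa(s_0)}$ times a polynomial in $\ln m$ of degree less than $M$.

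\begin{lem}\label{asym}
There are invertible power series $U_i^\pm$, independent of the metric, such that for every $M$
$$U^\pm_{i,m}=m^{\pm\kappa}\,U_i^\pm\,\big(1+O(m^{-1/2})\big).$$
\end{lem}

\pf We have $\d(z^\nu\vartheta F)=z^\nu\big(\nu F+(\vartheta F)'\big)$. Hence, if $\nu-m$ stays bounded,
\begin{equation}\label{int}
\d^{-1}(z^\nu F)=z^\nu\vartheta\,\big(m^{-1}+O(m^{-2})\big)F .
\end{equation}
Insert this in (\ref{three}), use $z(s-y_0)=s-x_0$, and cancel the common factor. Dropping the indices $i$ and $\pm$ of $U$, we get
$$\Big[1+\f\vartheta{s-y_0}\Big(\pm\f\kappa m+O(m^{-2})\Big)\Big]U_{m+1}
=\Big[1+\f\vartheta{s-x_0}\Big(\pm\f\kappa m+O(m^{-2})\Big)\Big]U_m .$$
The two quotients of $\vartheta$ are polynomials, and $\f\vartheta{s-x_0}-\f\vartheta{s-y_0}=1$. Therefore $U_{m+1}=(1\pm\kappa/m+O(m^{-2}))U_m$, and $C_m=m^{\mp\kappa}U_m$ satisfies
$$C_{m+1}=\big(1+O(m^{-2}\ln^{2M}m)\big)C_m .$$
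So $C_m$ converges, with error $O(m^{-1}\ln^{2M}m)$. The constant terms of the $C_m$ are nonzero and obey a scalar recursion of the same form, so the limit is invertible. The limits for different $M$ are compatible.
\bx

We can now prove the central result.

\begin{pro}\label{two}
Let $n=2$ and let (\ref{tail}) hold. Then $p,q$ are both constants in $\Z_{\ge0}$, or both constants in $\Z_{<0}$, or we are in case (d) of Theorem \ref{main}. In the last case $\varphi=\tilde Q/\tilde P$ for some polynomials with
$$\deg\tilde P\le N,\qquad \deg\tilde Q\le N+2 .$$
These can be chosen so that $\tilde P(\mu)=0$ for every real $\mu\notin I_1\cup I_2$ such that a nonzero multiple of $E(\mu)$ occurs among the $K_\alpha$.
\end{pro}

\pf 1) A continuous function on an interval is of one of three types: a constant in $\Z_{\ge0}$, a constant in $\Z_{<0}$, or a function taking a non-integer value. Suppose that $p$ and $q$ have different types. After exchanging $x$ and $y$ if necessary, either $p$ is of the first type, or $p$ is of the third type and $q$ of the second.

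By Lemma \ref{basis}, $\tau^-$ then has finite rank, and the base point can be chosen so that $\tau^+$ is injective. The kernel of $J_1$ has dimension at most one, because $J_1\xi^j=jG_1(x_0,y_0)\xi^{j-1}+\dots$ for $j\ge1$. So $J_1\tau^+$ has infinite rank on every subspace of finite codimension. This contradicts (\ref{key}).

It remains to treat two functions of the third type. Take any base point with $p_0,q_0\notin\Z$.

2) Fix a norm on the polynomials of degree at most $N+2$. For each $m\ge1$ choose $P_m(z)=\sum_{j=0}^N\pi_jz^j$ of norm one such that
$$b=\sum_{j=0}^N\pi_j\,b^+_{m+j}$$
satisfies the $N$ linear conditions in (\ref{key}). The distribution $J_2b$ has order at most $m+N+1$. Its image $\tau^-J_2b=J_1\tau^+b$ vanishes at $x_0$ to order at least $m-1$. By Lemma \ref{basis}, there is a polynomial $Q_m(z)=\sum_{j=0}^{N+2}\sigma_jz^j$ such that both
\begin{equation}\label{band}
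J_1\sum_j\pi_jh^+_{m+j}=\sum_j\sigma_jh^-_{m-1+j},\qquad
J_2\sum_j\pi_jb^+_{m+j}=\sum_j\sigma_jb^-_{m-1+j}.
\end{equation}
From (\ref{Ji}) and (\ref{int}) we have $J_i(z^\nu F)=z^\nu\f m\vartheta\big(G_i+O(m^{-1})\big)F$. Set
$$\Phi_i=z'\,G_i\,U_i^+/U_i^- ,$$
so that $\Phi_1$ and $z^{-2}\Phi_2$ are invertible power series at $x_0$ and $y_0$ respectively. By Lemma \ref{asym}, the two equations (\ref{band}) become
\begin{align}
Q_m+O(m^{-1/2}\|Q_m\|)&=m^{2p+1}\,\Phi_1\,\big(P_m+O(m^{-1/2})\big),\label{A1}\\
z^{-N-2}Q_m+O(m^{-1/2}\|Q_m\|)&=m^{2q+1}\,z^{-2}\Phi_2\,\big(z^{-N}P_m+O(m^{-1/2})\big).\label{A2}
\end{align}

3) Take $M>N+2$. Since $z$ is a local coordinate at $x_0$ and $1/z$ is one at $y_0$, the norms of the polynomials are comparable with the norms in $\mathcal A$ of the corresponding terms of (\ref{A1}) and (\ref{A2}). These equations therefore give
$$2p_0+1=\lim_{m\to\infty}\f{\ln\|Q_m\|}{\ln m}=2q_0+1 .$$
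Thus every non-integer value of $p$ equals every non-integer value of $q$. By continuity, $p=q=c$ is a constant.

4) By (\ref{G}) we can now write $G_1=\varphi_1(x)|x-y|^{2c}$ and $G_2=-\varphi_2(y)|x-y|^{2c}$. Then
\begin{equation}\label{S2}
S_{12}=c\,|x-y|^{2c}\left[\f{\varphi_1(x)-\varphi_2(y)}{(x-y)^2}-\f{\varphi_1'(x)+\varphi_2'(y)}{2(x-y)}\right],
\end{equation}
and $\Phi_i=\varphi_i\Phi_i^0$ with $\Phi_i^0$ independent of the metric. By (\ref{A1}) the sequence $m^{-2c-1}Q_m$ is bounded. Along a subsequence, $P_m\to P\ne0$ and $m^{-2c-1}Q_m\to Q$. The polynomials do not depend on $M$, so we obtain identities of formal series
\begin{equation}\label{lim}
\varphi_i\,\Phi_i^0\,P(z)=Q(z),\qquad i=1,2,\qquad \deg P\le N,\quad\deg Q\le N+2 .
\end{equation}

To find $\Phi_i^0$, apply (\ref{lim}) with $N=0$ to the metrics with $\varphi_1=\varphi_2=1$ and with $\varphi_1=\varphi_2=(s-s_*)^2$, $s_*\notin I_1\cup I_2$. Both are flat by (\ref{S2}). The first shows that $\Phi_1^0$ and $\Phi_2^0$ are the same polynomial in $z$, of degree at most two. The second shows that this polynomial has a double zero at $z=1$, which corresponds to $s=\infty$. Hence $\Phi_i^0=C/(s-y_0)^2$ with $C\ne0$.

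It follows that the Taylor series of $\varphi_1$ at $x_0$ and of $\varphi_2$ at $y_0$ are those of one rational function $\varphi=\tilde Q/\tilde P$, where
$$\tilde P=C(\lambda-y_0)^NP(z(\lambda)),\qquad \tilde Q=(\lambda-y_0)^{N+2}Q(z(\lambda)).$$
A rational function is determined by its Taylor series at one point. So $\varphi$ does not change when we move $x_0$ with $y_0$ fixed, or $y_0$ with $x_0$ fixed. Therefore $\varphi_i=\varphi$ on the whole of $I_i$.

5) Normalize $E(\mu)$ to be $1$ at the base point. On the line $\xi=0$, its derivative $k_2=\d_yE(\mu)$ satisfies $(y-\mu)k_2-q\int_{y_0}^yk_2=q$. The operator $y-q\int_{y_0}^y$ is the transpose of $\Lambda_2^+$, so $\langle b,k_2\rangle=-f_b^+(\mu)$. If a multiple of $E(\mu)$ is among the $K_\alpha$, the conditions imposed in step 2 thus include $P_m(z(\mu))=0$. This passes to the limit.
\bx

\section{Finite tails in any number of components}

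We now prove that the conditions of Theorem \ref{main} are necessary.

\medskip
\pf Let (\ref{tail}) hold. Choose $i\ne j$ and freeze the other variables. By (\ref{G}), for $l\ne i,j$ the function $\sqrt{|G_l|}$ is a nonzero multiple of the solution $E(u^l)$ of the two-component equation in $u^i,u^j$. Moreover,
$$\f{p_ip_jG_l}{(u^l-u^i)(u^l-u^j)}=\pm\,\d_i\sqrt{|G_l|}\;\d_j\sqrt{|G_l|}.$$
So the last sum in (\ref{S}) can be counted as part of the tail. Proposition \ref{two} then applies to the pair $G_i,G_j$, with $N+n-2$ in place of $N$.

As $i,j$ are arbitrary, we are in case (a), or in case (b), or all the $p_i$ equal one constant $c\notin\Z$. In the last case, $n=2$ gives (d). Let $n\ge3$ and write $G_i=\phi_i(u^i)\prod_{l\ne i}|u^i-u^l|^{2c}$. By Proposition \ref{two}, the function
$$\phi_1(\lambda)\prod_{l\ge3}|\lambda-u^l|^{2c}$$
is rational in $\lambda\in I_1$ for all values of $u^3,\dots,u^n$. Taking the ratio for two values $u^3\ne\tilde u^3$, we see that $\big((\lambda-u^3)/(\lambda-\tilde u^3)\big)^{2c}$ is rational. Hence $2c$ is an integer, and it is odd because $c\notin\Z$.

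We may therefore write $G_i=\varphi_i(u^i)\prod_{l\ne i}(u^i-u^l)^{2c}$. The factors $(u^i-u^j)^{2c}$ and $(u^j-u^i)^{2c}$ have opposite signs. So Proposition \ref{two} says that $\varphi_i(\lambda)$ and $\varphi_j(\lambda)$, multiplied by $\prod_{l\ne i,j}(\lambda-u^l)^{2c}$, are restrictions of the same rational function. This is case (c).
\bx

\begin{ex}
Take $n=2$, $p_1=1$, $p_2=-1$ and $H=u^1-u^2$. The hierarchy (\ref{class}) contains the system
$$u^1_t=u^2\,u^1_x,\qquad u^2_t=(2u^2-u^1)\,u^2_x .$$
It has no Hamiltonian operator of the form (\ref{PB}) on any open set where $u^1\ne u^2$.
\end{ex}

\section{Construction of the tails}

We now prove that the conditions of Theorem \ref{main} are sufficient. Say that an array indexed by $i\ne j$ is \emph{of finite type} if it is a finite sum of terms $\d_iK\d_jK'+\d_jK\d_iK'$, where $K,K'$ are complex solutions of (\ref{E}). If $S_{ij}$ is of finite type, we reach (\ref{tail}) by taking real parts and diagonalizing a constant symmetric matrix. In cases (c) and (d) we write the curvature as a sum of residues, an idea used in \cite{GLR} for the reductions of the Benney chain.

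\medskip
\pf Let the $p_l=c_l$ be constants, and normalize $E=\prod_l(\lambda-u^l)^{c_l}$. For a fixed $k$ put
$$D(\lambda)=\prod_{l\ne k}(\lambda-u^l)^{c_l},\qquad D_j=\d_jD,\qquad G_k=\varphi_k(u^k)D(u^k)^2 .$$
Formula (\ref{S}) is linear in $G_1,\dots,G_n$. It reads $S_{ij}=\sum_kT^k_{ij}$, where, for $i,j\ne k$,
\begin{equation}\label{T}
T^k_{ij}=\varphi_kD_iD_j,\qquad
T^k_{kj}=\tfrac12\varphi_k'DD_j+\varphi_k\big((c_k+1)DD_j'-c_kD'D_j\big).
\end{equation}
Here a prime denotes $\d_\lambda$, and everything is evaluated at $\lambda=u^k$.

\medskip\noindent
\emph{Case (a).} Now $E=\sum_\nu F_\nu\lambda^\nu$ is a polynomial whose coefficients solve (\ref{E}). Fix $k$, let $m=c_k$, and choose $\lambda_0\in I_k$. Define
$$\mathcal L=(\varphi_k\d_\lambda+\tfrac12\varphi_k')\,\d_\lambda^m,\qquad
K_\nu=\int_{\lambda_0}^{u^k}(\d_\lambda^m\mathcal L\lambda^\nu)\,E\,d\lambda .$$
The $K_\nu$ solve (\ref{E}). For $m\ge1$ this is because $E$ vanishes at the upper limit. For $m=0$ it is because $\d_kK_\nu$ is a function of $u^k$ times $D(u^k)$.

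Integration by parts gives $f\,\d_\lambda^m\mathcal Lg+g\,\d_\lambda^m\mathcal Lf=\d_\lambda\,\mathcal C(f,g)$, where
$$\mathcal C(f,g)=(-1)^m\varphi_kf^{(m)}g^{(m)}+\sum_{l=0}^{m-1}(-1)^l\big[f^{(l)}(\mathcal Lg)^{(m-1-l)}+g^{(l)}(\mathcal Lf)^{(m-1-l)}\big].$$
We claim that
\begin{equation}\label{casea}
\sum_\nu(\d_iF_\nu\d_jK_\nu+\d_jF_\nu\d_iK_\nu)=(-1)^m(m!)^2\,T^k_{ij}-\mathcal C(\d_iE,\d_jE)\big|_{\lambda=\lambda_0}.
\end{equation}
If $m\ge1$, or if $i,j\ne k$, the left side is the increment of $\mathcal C(\d_iE,\d_jE)$ from $\lambda_0$ to $u^k$. Its value at $u^k$ is computed from $\d_jE=(\lambda-u^k)^mD_j$ and $\d_kE=-m(\lambda-u^k)^{m-1}D$, and equals $(-1)^m(m!)^2T^k_{ij}$. If $m=0$ and $i=k$, then $\d_kE=0$ and both sides equal $D\,\mathcal LD_j$.

The last term of (\ref{casea}) is a constant symmetric bilinear form in the $\d_iF_\nu$ and $\d_jF_\nu$. So each $T^k$ is of finite type.

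\medskip\noindent
\emph{Case (b).} Let $c_k=-m$. For any smooth $\phi$ on $I_k$, the function $K_\phi=\d_\lambda^{m-1}(\phi D)|_{\lambda=u^k}$ solves (\ref{E}). Indeed, for polynomial $\phi$ it is a multiple of $\Res_{u^k}\phi E\,d\lambda$, and at a given point (\ref{E}) involves only finitely many derivatives of $\phi$. Expand the symmetric kernel of finite rank
$$\tfrac12(\lambda-\mu)^{2m-2}\big(\varphi_k(\lambda)+\varphi_k(\mu)\big)=\sum_\alpha\epsilon_\alpha\phi_\alpha(\lambda)\phi_\alpha(\mu).$$
Put $\gamma_m=(-1)^{m-1}(2m-2)!$. For any $W(\lambda,\mu)$ we have, on the diagonal $\lambda=\mu$,
\begin{align*}
\d_\lambda^{m-1}\d_\mu^{m-1}\big[(\lambda-\mu)^{2m-2}W\big]&=\gamma_mW,\\
\d_\lambda^{m}\d_\mu^{m-1}\big[(\lambda-\mu)^{2m-2}W\big]&=\gamma_m\big(m\,\d_\lambda W-(m-1)\d_\mu W\big).
\end{align*}
Take for $W$ the product of $\f12(\varphi_k(\lambda)+\varphi_k(\mu))$ with $D_i(\lambda)D_j(\mu)$ in the first identity, and with $D(\lambda)D_j(\mu)$ in the second. Comparing with (\ref{T}), we get
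$$\sum_\alpha\epsilon_\alpha\,\d_iK_{\phi_\alpha}\,\d_jK_{\phi_\alpha}=\gamma_mT^k_{ij}\qquad\text{for all }i\ne j.$$

\medskip\noindent
\emph{Case (c).} Let $r=c+\f12\in\Z$. Let $X$ be the double cover of $\mathbb C\setminus\bigcup I_k$ on which $E$ is single valued; it does not depend on $u$. Let $\mathcal V$ be the space of holomorphic functions on $X$ that are odd under the exchange of sheets and are $O(|\lambda|^{nc})$ at infinity. It contains $E$ and its $u$-derivatives.

Let $C_k$ be a small loop around $I_k$ enclosing no pole of $\varphi$. An element of $\mathcal V$ changes sign after one turn along $C_k$, and any such function has exactly one primitive with the same property. So $\d_\lambda^r$ is defined along $C_k$ also for $r<0$. On $E$ and $\d_jE$ it acts term by term on the expansion in half-odd powers of $\zeta=\lambda-u^k$. With $\gamma=\Gamma(c+1)/\Gamma(\f12)$ and $j\ne k$,
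\begin{align*}
\d_\lambda^r\d_jE&=\gamma\big(D_j\,\zeta^{-1/2}+2(c+1)D_j'\,\zeta^{1/2}+\dots\big),\\
\d_\lambda^r\d_kE&=\gamma\big(\tfrac12D\,\zeta^{-3/2}-cD'\,\zeta^{-1/2}+\dots\big).
\end{align*}
By (\ref{T}), the residue of $\varphi\,(\d_\lambda^r\d_iE)(\d_\lambda^r\d_jE)\,d\lambda$ at $u^k$ is $\gamma^2T^k_{ij}$ for all $i\ne j$. Hence
\begin{equation}\label{res}
\gamma^2S_{ij}=\mathcal B(\d_iE,\d_jE),\qquad
\mathcal B(f,g)=\f1{2\pi\mathrm i}\sum_k\oint_{C_k}\varphi\,(\d_\lambda^rf)(\d_\lambda^rg)\,d\lambda .
\end{equation}
The form $\mathcal B$ does not depend on $u$. We show that it has finite rank.

Let $\mathcal V_0$ consist of those $f\in\mathcal V$ such that:
\begin{itemize}
\item the functions $\d_\lambda^rf$ on the loops $C_k$ are restrictions of one odd holomorphic function $F$ on $X$;
\item $F$ vanishes at each pole of $\varphi$ at least to the order of that pole, and $|\varphi|^{1/2}F=O(|\lambda|^{-1})$ at infinity.
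\end{itemize}
The first condition is empty for $r\ge0$. For $r<0$ it means that the periods on $X$ of $\lambda^lf\,d\lambda$, $0\le l<|r|$, vanish, and $F$ is then the odd part of an $|r|$-fold primitive. So $\mathcal V_0$ is defined by finitely many linear conditions, each given by integrals over fixed compact paths. By Cauchy's theorem, $\mathcal B$ vanishes on $\mathcal V_0\times\mathcal V_0$.

Choose a basis $f_\nu$ of a complement of $\mathcal V_0$, with coordinate functionals $\ell_\nu$. Then
$$\mathcal B(f,g)=\sum_\nu\big[\ell_\nu(f)\mathcal B(f_\nu,g)+\ell_\nu(g)\mathcal B(f_\nu,f)\big]-\sum_{\nu,\nu'}\mathcal B(f_\nu,f_{\nu'})\ell_\nu(f)\ell_{\nu'}(g).$$
These functionals commute with the $u$-derivatives, so $\ell_\nu(E)$ and $\mathcal B(f_\nu,E)$ solve (\ref{E}). By (\ref{res}), $S_{ij}$ is of finite type.

\medskip\noindent
\emph{Case (d).} We use the notation of section 4. The functions
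$$E=\big((\lambda-x)(\lambda-y)\big)^c,\qquad \hat E=(x-y)|x-y|^{2c}\big((\lambda-x)(\lambda-y)\big)^{-1-c}$$
both solve (\ref{E}), and
$$\d_xE\,\d_y\hat E+\d_yE\,\d_x\hat E=-\f{c\,(x-y)|x-y|^{2c}}{(\lambda-x)^2(\lambda-y)^2}.$$
Multiply by $\varphi(\lambda)d\lambda$. By (\ref{S2}), the sum of the residues at $x$ and $y$ is $2S_{12}$. Therefore
$$S_{12}=-\f12\sum\Res\,\varphi\,\big(\d_xE\,\d_y\hat E+\d_yE\,\d_x\hat E\big)\,d\lambda,$$
where the sum runs over the poles of $\varphi$ and infinity. It involves finitely many expansion coefficients of $E$ and $\hat E$, each of which solves (\ref{E}). This completes the proof of Theorem \ref{main}.
\bx

\begin{ex}
The $\varepsilon$-system of \cite{Pv},
$$u^i_t=\Big(u^i-c\sum_ku^k\Big)u^i_x,\qquad c\ne0,$$
corresponds to $p_i=c$ and $H=c\sum_ku^k$. For $n\ge3$ it has a Hamiltonian operator of the form (\ref{PB}) if and only if $2c\in\Z$. For instance, if $n=3$, $c=\f12$ and $\varphi=1$, formula (\ref{res}) gives $S_{ij}=\f14$. So the metric $g^{ii}=4\prod_{l\ne i}(u^i-u^l)$ has constant curvature $-1$.
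\end{ex}

The proofs also control the length of the tail.

\begin{pro}\label{length}
In case (c) write $\varphi=A/B$ with coprime polynomials $A,B$, and let $N_\varphi$ be the least length of a tail. If $c\ge-\f12$, then
\begin{align*}
N_\varphi&\ge\max\{\deg B,\ \deg A+2c(n-2)-2\},\\
N_\varphi&\le\max\{\deg B,\ \deg A+2c(n-1)-1\}.
\end{align*}
The two bounds differ by at most $2c+1$. In particular, for $c=-\f12$,
$$N_\varphi=\max\{\deg B,\ \deg A-n\}.$$
If $c<-\f12$, then $N_\varphi\ge\max\{\deg B+(2|c|-1)(n-2),\ \deg A-n\}$.
\end{pro}

\pf Freeze $u^3,\dots,u^n$ as in section 5 and put $\Pi=\prod_{l\ge3}(\lambda-u^l)$. Since the metric is smooth and nondegenerate, $\Pi$ is coprime to $A$ and $B$. By Proposition \ref{two},
$$\pm\f AB\,\Pi^{2c}=\f{\tilde Q}{\tilde P},\qquad \deg\tilde P\le N_\varphi+n-2,\qquad\deg\tilde Q\le N_\varphi+n,$$
and $\Pi$ divides $\tilde P$. If $c\ge-\f12$, it follows that $B\Pi$ divides $\tilde P$ and $A\Pi^{2c+1}$ divides $\tilde Q$. If $c<-\f12$, then $B\Pi^{2|c|}$ divides $\tilde P$ and $A$ divides $\tilde Q$. Comparing degrees gives the lower bounds.

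For $r\ge0$ the form $\varphi\,(\d_\lambda^r\d_iE)(\d_\lambda^r\d_jE)\,d\lambda$ is rational. So $\gamma^2S_{ij}$ is minus the sum of its residues at the zeros of $B$ and at infinity. Since $\d_\lambda^r\d_iE=O(\lambda^{nc-1-r})$, the pole at infinity has order at most $\deg A-\deg B+2c(n-1)-1$. A pole of order at most $d$ contributes a constant symmetric bilinear form in the derivatives of $d$ expansion coefficients of $E$. A pair of complex conjugate poles of order $d$ involves $2d$ real solutions. Adding the contributions gives the upper bound.
\bx

\section{A remark on reciprocal transformations and Whitham equations}

Assume $H\ne0$. The reciprocal transformation $d\tilde x=Hdx-Kdt$, $d\tilde t=dt$ takes (\ref{class}) to
\begin{equation}\label{MT}
u^i_{\tilde t}=\Big(K-\f H{\d_iH}\,\d_iK\Big)u^i_{\tilde x}.
\end{equation}
The genus 1 Whitham equations for KdV have this form, with $n=3$, $p_i=-\f12$ and $H$ the wavelength (see \cite{L}). The following argument is the one given in \cite{F2,FP2} for flat metrics.

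\begin{pro}
The metrics of (\ref{MT}) are $\tilde g^{ii}=H^2G_i/(\d_iH)^2$, with $G_i$ as in (\ref{G}). Such a metric has a finite tail exactly in the cases (a)--(d) of Theorem \ref{main}.
\end{pro}

\pf Let $H\ne0$ be a conserved density of any semihamiltonian system. To a symmetry $w$ associate a current $K_w$, with $\d_iK_w=-w^i\d_iH$, and set $\tilde w^i=K_w+Hw^i$. Then $\tilde w$ satisfies (\ref{sym}) with $\tilde\Gamma^i_{ij}=\Gamma^i_{ij}-\d_j\ln|H|$. So the metrics of the transformed system are $\tilde g^{ii}=H^2g^{ii}$, and their curvature is
$$\tilde R^{ij}_{ij}=H^2R^{ij}_{ij}+H(\nabla^i\nabla_iH+\nabla^j\nabla_jH)-|\nabla H|^2,$$
with no summation over $i,j$.

Suppose that (\ref{exp}) holds, and let $K_\alpha$ be the currents of the $w_\alpha$. The operator (\ref{PB}) applied to the density $H$ gives the symmetry $w_0^i=\nabla^i\nabla_iH-\sum_\alpha\epsilon_\alpha K_\alpha w^i_\alpha$. Its current is $-\f12|\nabla H|^2-\f12\sum_\alpha\epsilon_\alpha K_\alpha^2$. Substituting, we find
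$$\tilde R^{ij}_{ij}=\sum_\alpha\epsilon_\alpha\tilde w^i_\alpha\tilde w^j_\alpha+\tilde w_0^i+\tilde w_0^j .$$
Since $(1,\dots,1)$ is a symmetry, this is a tail of length at most $N+2$. The inverse transformation is of the same kind, with density $1/H$. Hence $\tilde g$ has a finite tail if and only if $g$ does.
\bx

\begin{ex}
The metrics of the genus 1 Whitham equations are
$$\tilde g^{ii}=\f{H^2}{(\d_iH)^2}\,\f{\varphi_i(u^i)}{\prod_{l\ne i}(u^i-u^l)},\qquad i=1,2,3.$$
Nonlocal Hamiltonian operators for these equations were constructed in \cite{Al}. The proposition gives the complete list of their metrics with a finite tail: $\varphi_1,\varphi_2,\varphi_3$ must be restrictions of one rational function, and any rational function without zeros or poles on the intervals is allowed.
\end{ex}

\section{Conclusions}

We have classified the metrics with a finite nonlocal tail for the semihamiltonian systems defined by a flat bidifferential ideal. The class depends on $n$ arbitrary functions $p_i$, but for $n\ge3$ only countably many choices admit a weakly nonlocal Hamiltonian structure. For all the others, the infinite tails allowed in Ferapontov's conjecture cannot be avoided by any choice of the metric.

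The main tool was the recursion of the ideal. It produces bases in which a Hamiltonian operator with a finite tail satisfies relations of bounded width, and the asymptotics of these relations fix both the parameters and the metric.

We have not treated tensors $L$ with a constant eigenvalue or with Jordan blocks. We have also not classified the different tails of a given metric, and the least length of a tail is determined here only when the bounds of Proposition \ref{length} coincide.

\end{document}
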